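\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\title{Blossoms and rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Drisko, in a bipartite graph any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$. It is conjectured that $2n$ matchings are enough in every graph, while the best bound known so far is $3n-3$. We prove that $2n+o(n)$ matchings are enough, which settles the conjecture asymptotically. The proof recycles colors in the course of Edmonds' blossom search. It also gives a cooperative version: for fixed $t$, the same conclusion holds for $2n+o(n)$ sets of edges, every $t$ of which jointly contain a matching of size $n$.
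\end{abstract}

\maketitle

\section{Introduction}

Let $M_1,\ldots,M_m$ be sets of edges in a graph, repetitions allowed. We refer to the indices as \emph{colors}. A set of edges is \emph{rainbow} if its members can be given distinct colors, each edge $e$ receiving a color $c$ with $e\in M_c$. As in \cite{abkk}, the notation $(m,n)\to k$ means that in every graph, any $m$ matchings of size $n$ have a rainbow matching of size $k$.

The subject starts with a theorem of Drisko \cite{drisko}, stated here in the form given by Aharoni and Berger \cite{ab}.

\begin{theorem}\label{thm:drisko}
In a bipartite graph, any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$.
\end{theorem}

The two perfect matchings of a cycle of length $2n$, each taken $n-1$ times, show that $2n-2$ matchings are too few. For even $n$, Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{bgs} showed that in general graphs $2n-1$ are too few as well. Their example led to the following.

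\begin{conjecture}\cite{abchs}\label{conj}
$(2n,n)\to n$ for all $n$, and $(2n-1,n)\to n$ for odd $n$.
\end{conjecture}

Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{abchs} proved $(3n-2,n)\to n$, and Holmsen and Lee \cite{hl} found a topological proof. To our knowledge, the only improvement since is due to Aharoni, Briggs, Kim and Kim.

\begin{theorem}\cite{abkk}\label{thm:old}
$(3n-3,n)\to n$ for $n\ge3$.
\end{theorem}

More is known if the conclusion is relaxed. Aharoni, Holzman and Jiang \cite{ahj} showed that $2n$ matchings of size $n$ have a rainbow set carrying a \emph{fractional} matching of size $n$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{cps} showed that $n$ matchings of size $n$ have a rainbow matching of size $n-O(n^{7/8})$. As the cycle example shows, the last few edges cost a linear number of additional colors. Our main result determines that cost asymptotically.

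\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$,
\[
(\lceil(2+\eps)n\rceil,\,n)\to n .
\]
\end{theorem}

Thus the least $m$ for which $(m,n)\to n$ is $(2+o(1))n$. The exact form of Conjecture~\ref{conj} remains open.

The constant $3$ in the earlier bounds arises as follows. A rainbow matching of size $n-1$ takes up $n-1$ colors. Edmonds' search \cite{edmonds} for an augmenting path then spends one new color on each vertex that it reaches, and may need $2n-1$ colors in all. This is the count of \cite{abchs}, and the \emph{badges} of \cite{abkk} show that it cannot be improved using the augmenting paths of the new colors alone. We therefore recycle colors during the search. In outline:
\begin{enumerate}[(i)]
\item Large blossoms that need only about one color per vertex are contracted in advance. (That contracting long rainbow odd cycles saves colors was already exploited in \cite{abkk}.) After this, alternating paths between nearby vertices are short.
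\item Only about $2n$ edges of the explored graph are kept colored. Every vertex reached so far can be exposed with the help of $o(n)$ further edges, and these are colored on demand.
\item An uncolored edge of low multiplicity needs a color set aside for it, but meanwhile that color may serve on edges of high multiplicity.
\item Either the use of the colors can be made more balanced, or only about $2n$ colors are tied up and the search can continue. Neither can go on for long.
\end{enumerate}

In the last section we extend the theorem to a cooperative setting.

\subsection{Matchings terminology}
Graphs may have parallel edges, but no loops. Subgraphs are spanning and are identified with their edge sets, except that $H[X]$ is the subgraph induced on $X$. The matching number of $H$ is $\nu(H)$. A vertex missed by a matching $N$ is \emph{$N$-exposed}. To \emph{switch} $N$ along an alternating path is to take its symmetric difference with the path.

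A \emph{state} of a vertex $v$ is a maximum matching that misses $v$. The vertices having a state are \emph{outer}, and form the set $D(H)$. Given any maximum matching $N$, these are the vertices reachable from an $N$-exposed vertex by an even $N$-alternating path. The remaining neighbors of outer vertices are \emph{inner}, and form $A(H)$. All other vertices form $C(H)$. The components of $H[D(H)]$ are the \emph{blossoms} of $H$.

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use two classical theorems, both found in \cite{lp}.

The \emph{Gallai--Edmonds theorem} says that the blossoms are factor-critical, and that every maximum matching consists of a perfect matching of $C(H)$, a near-perfect matching of each blossom, and a matching of $A(H)$ into distinct blossoms. Hence, summing over the blossoms,
\begin{equation}\label{eq:ge}
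\nu(H)=|A(H)|+\tfrac12|C(H)|+\tfrac12\sum_\beta(|\beta|-1).
\end{equation}
In a state of a vertex of $\beta$, the part inside $\beta$ can thus be replaced by any near-perfect matching of $\beta$.

\emph{Lov\'asz's ear theorem} says that a graph is factor-critical if and only if it can be built from a single vertex by successively adding odd ears. An \emph{ear} is a path whose ends are old and whose interior vertices are new. It is \emph{closed} if its ends coincide.

\section{Lean graphs}

An edge, not belonging to $H$, is \emph{violating} for $H$ if it joins two different blossoms, or joins a blossom to $C(H)$.

\begin{observation}\label{obs}
Adding non-violating edges to $H$ changes neither $\nu$, nor $D$, nor the blossoms. Adding a violating edge increases $\nu$ or enlarges $D$.
\end{observation}

\begin{proof}
A matching without violating edges has size at most the right side of \eqref{eq:ge}, and in case of equality it covers $A\cup C$. This gives the first statement. If $\nu$ and $D$ stay the same, then by \eqref{eq:ge} so does the number of blossoms minus $|A|$. But with $D$ unchanged, a violating edge merges two blossoms or enlarges $A$.
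\end{proof}

\begin{definition}
A graph $H$ is \emph{lean} if every inner vertex has degree $2$ and every vertex of $C(H)$ has degree $1$.
\end{definition}

For example, a matching is lean. The next lemma describes one step of Edmonds' search.

\begin{lemma}\label{lem:lean}
Let $H$ be lean.
\begin{enumerate}[(a)]
\item The edges at inner vertices are bridges with an outer end. Every maximum matching misses exactly one vertex in each component of $H$ outside $C(H)$.
\item Let $e$ be a violating edge, and let $Z$ consist of $e$ and of one state for each outer end of $e$. Either $Z$ contains a matching of size $\nu(H)+1$, or $H+e$ is lean, $\nu(H+e)=\nu(H)$, and $Z$ contains a state of every new outer vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An inner vertex has an outer neighbor, and a state of that neighbor matches it into another blossom. Consider a component outside $C(H)$ with $i$ inner vertices. It has at least $i+1$ blossoms, and contracting them leaves a connected graph with $2i$ edges. So this graph is a tree with exactly $i+1$ blossoms, and (a) follows.

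(b) Let $e=uv$, and let $N_u$ be the chosen state of $u$. If $v$ lies on an edge $vv'$ of $H[C(H)]$, then $v$ becomes inner and $v'$ gets the state $N_u-vv'+e$. Otherwise $v$ has a chosen state $N_v$. If $u,v$ lie in different components, then $Z$ contains a larger matching. If they lie in the same component, then $N_u\triangle N_v$ contains a $u$--$v$ path, which forms an odd cycle with $e$. All vertices of this cycle have states in $Z$. The inner vertices and the blossoms that the cycle meets merge into one blossom. In the first and last cases, the bound \eqref{eq:ge} for the new partition shows that nothing else changes.
\end{proof}

So if $H\subseteq F$, $H$ is lean and $\nu(H)=\nu(F)$, then adding violating edges of $F$ one at a time leads to a lean graph whose outer vertices are those of $F$. In particular, every maximum matching of $F$ extends to such a graph.

\begin{corollary}\label{cor:exchange}
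Let $e,e'$ be edges at an inner vertex $a$ of a graph $F$, and suppose that a third edge joins $a$ to an outer vertex. Then one of $e,e'$ can be deleted without changing $\nu(F)$ or $D(F)$.
\end{corollary}

\begin{proof}
Take a state of that outer vertex, and replace its edge at $a$ by the third edge. Extend the result to a lean subgraph with the same outer vertices as $F$. This subgraph contains at most one of $e,e'$.
\end{proof}

Keeping all vertices outer may take $3\nu$ edges, as a family of triangles with a common vertex shows. Keeping a few of them outer is cheaper.

\begin{lemma}\label{lem:terminals}
Let $U\subseteq D(H)$, and suppose that $H$ has no proper subgraph $H'$ with $\nu(H')=\nu(H)$ and $U\subseteq D(H')$. Then $H$ is lean, and it can be made a forest by deleting at most $3|U|$ edges.
\end{lemma}

\begin{proof}
Leanness follows from the remark after Lemma~\ref{lem:lean}. We prove the bound by induction on the number of vertices.

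Suppose that a vertex $v\notin U$ has degree $2$. By minimality its neighbors $p,q$ are distinct. They are also non-adjacent, since in any matching an edge $pq$ can be replaced by $pv$. Contract $p,v,q$ to one vertex. In every subgraph containing both edges at $v$, this lowers $\nu$ by one, and a vertex other than $v$ is outer if and only if its image is. So the contracted graph is minimal for the image of $U$. It has the same number of independent cycles, and induction applies.

We may thus assume that all vertices of degree $2$ lie in $U$. Then there are no inner vertices, so each component is a single edge or an edge-minimal factor-critical graph. Consider one of the latter, having $d$ vertices of degree $2$. It suffices to show that an odd ear decomposition of it has at most $3d$ ears.

By minimality, no odd ear decomposition has an ear of length $1$. So adding an ear never decreases the number of vertices of degree $2$, and it increases this number if the ear is closed or has length at least $5$. There are at most $d$ ears of these two kinds.

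Any other ear is a path $uabv$. For at most $d/2$ of them, no later ear ends in $\{a,b\}$. For the rest, let $Q$ be the first ear that does, say with ends $a$ and $z$. If $z=b$, replace the two ears by $uaQbv$ and $ab$. If $z\notin\{a,b\}$, replace them by $vbaQz$ and $ua$. Putting the new ears in the position of $Q$, we get in both cases an odd ear decomposition with an ear of length $1$, which is impossible. So $Q$ is closed, and it determines the ear $uabv$. Altogether there are at most $d+d/2+d$ ears.
\end{proof}

\section{Atoms and schemes}\label{sec:schemes}

Fix $0<\eps<1/20$. Until the end of Section~\ref{sec:improve} we assume, for contradiction, that for arbitrarily large $n$ there are $m=\lceil(2+20\eps)n\rceil$ matchings $M_c$ of size $n$ whose largest rainbow matching has size $k<n$. Asymptotic notation refers to this sequence of values of $n$. Constants depend only on $\eps$, and every $o(n)$ bound is uniform over the vertices to which it refers.

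Let $G$ be the edge-colored multigraph in which the edges of color $c$ form $M_c$. Put
\[
L=\lceil10/\eps\rceil,\qquad L_1=L(L+1).
\]

\begin{definition}
An \emph{atom} is a set $B$ of more than $L$ vertices, together with a set of at most $(1+1/L)(|B|-1)$ colors, such that for every $v\in B$ the set $B-v$ has a rainbow perfect matching in these colors.
\end{definition}

Consider a family of atoms with disjoint vertex sets and disjoint color sets. Let $\K$ be the set of the remaining colors. Let $G^*$ be obtained from $G$ by keeping only the colors in $\K$, contracting each atom to a vertex, and deleting loops. The contracted vertices are also called atoms. Put
\[
k^*=k-\tfrac12\sum_B(|B|-1).
\]
A rainbow matching of $G^*$ can be completed inside the atoms, so it has at most $k^*$ edges. Call a subgraph of $G^*$ \emph{full} if it is rainbow, its matching number is $k^*$, and every atom is outer in it.

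The empty family has a full subgraph. Among all families that have one, we fix a family with $k^*$ as small as possible. It has at most $2n/L$ atoms, and
\begin{equation}\label{eq:K}
|\K|\ge m-(2+2/L)(k-k^*)\ge 2k^*+19\eps n .
\end{equation}

Let $N$ be a matching, and let $B$ consist of an $N$-exposed vertex and the ends of some edges of $N$. An \emph{$N$-ear} on $B$ is an $N$-alternating ear of odd length at least $3$, whose first and last edges are not in $N$. Adding $j$ such ears successively to an exposed vertex gives a factor-critical graph, in which the number of edges exceeds the number of vertices by $j-1$.

\begin{lemma}\label{lem:atoms}
Let $F$ be full, let $N$ be a maximum matching of $F$, and let $w$ be $N$-exposed.
\begin{enumerate}[(a)]
\item If $B$ is obtained from $\{w\}$ by successively adding $j\ge1$ $N$-ears of $F$, then $|B|\le Lj$.
\item Let $u_1,\ldots,u_i$ $(i\ge0)$ be outer neighbors of $w$ in $F$, and fix $j\ge1$ colors of $\K$ not appearing in $F$. Let $S$ be a set of outer vertices of $F$ other than $w$, each joined to $\{w,u_1,\ldots,u_i\}$ by an edge having one of these colors. Then $|S|<L(i+j)$.
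\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $|B|-1\ge Lj$. The ears use $|B|-1+j\le(1+1/L)(|B|-1)$ colors. Expand the atoms lying in $B$, and add their colors. The result is an atom, which we put in the family in place of the atoms it contains. This decreases $k^*$ by $(|B|-1)/2$.

We claim that $F/B$ is full for the new family, contrary to our choice. The edges of $N$ outside $B$ form a matching of the required size that misses the new atom. Any other atom is the end of an even $N$-alternating path in $F$ from an exposed vertex. If the path meets $B$, keep only the part starting at its last vertex in $B$. In either case we see that the atom is outer in $F/B$.

(b) Start with $B=\{w\}$. Suppose that $e=uv$ is one of the edges in the statement, with $u\in B$ and $v\notin B$, and that $B-u$ has a perfect matching in $F$. Take an even $N$-alternating path in $F$ from $v$ to an exposed vertex. It must meet $B$, as otherwise the rainbow graph $F+e$ has a matching of size $k^*+1$. Up to its first vertex in $B$, the path forms an $N$-ear together with $e$.

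In this way we first absorb $u_1,\ldots,u_i$ into $B$, using at most $i$ ears of $F$. Let $B_0$ be the resulting set. We then absorb $S$, using ears whose first edges start in $B_0$ and have the $j$ extra colors. The condition on $B-u$ always holds, since $u\in B_0$ and $N$ matches $B\setminus B_0$ to itself.

We claim that for each $z\in B$, the set $B-z$ has a perfect matching in these ears with at most one edge of an extra color. Use induction on the ears added after $B_0$. For an old vertex $z$, use $N$ on the new ear. A new vertex $z$ can be exposed from one of the two ends of its ear. If this is the starting end $u$, we use the first edge of the ear, a perfect matching of $B_0-u$, and otherwise only edges of $F$. If it is the other end, we do not use the first edge, and induction applies to that end.

So all these matchings are rainbow, and together they use at most $|B|-1+i+j$ colors. If $|S|\ge L(i+j)$, we get a new atom and a contradiction exactly as in (a).
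\end{proof}

We shall work with two kinds of edges on the vertex set of $G^*$. A \emph{private} edge is an edge of $G^*$, and it \emph{accepts} only its own color. A \emph{public} edge has no color of its own, and accepts the colors of all edges of $G^*$ with the same ends. A \emph{coloring} of a set of such edges gives them distinct accepted colors, and so turns the set into a rainbow subgraph of $G^*$.

A \emph{fractional coloring} gives each edge a probability distribution on the colors it accepts, so that the total mass $\ell(c)$ on each color $c$ is at most $1$. We call $\ell(c)$ the \emph{load} of $c$. By the integrality of the bipartite matching polytope, a fractional coloring is an average of colorings. Consequently:
\begin{equation}\label{eq:free}
\parbox{0.82\textwidth}{if all colors in a set $Z$ have load at most $1-\theta$, then one of these colorings leaves at least $\theta|Z|$ colors of $Z$ unused.}
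\end{equation}

In the next definition $\kappa>0$ is a constant, to be fixed in Section~\ref{sec:improve}.

\begin{definition}
A \emph{scheme} consists of graphs $H\subseteq W$ on the vertex set of $G^*$, a \emph{reserve} $R\subseteq\K$, and a fractional coloring $x$. The edges of $H$ are called \emph{heavy}, and the other edges of $W$ \emph{light}. We require:
\begin{enumerate}[(S1)]
\item $W$ is lean, $\nu(H)=\nu(W)=k^*$, and every atom is outer in $H$.
\item Every edge of $W$ is private or public. The private edges have distinct colors, and every public edge accepts at least $\kappa n$ colors of $R$.
\item $x$ is defined on all but $o(n)$ heavy edges, and puts no load on $R$.
\item Every outer vertex of $W$ has a state with $o(n)$ light edges.
\end{enumerate}
\end{definition}

Note that the color of a light private edge may carry load from heavy public edges. Distances are always measured in $W$.

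\begin{lemma}\label{lem:realize}
Assume (S2) and (S3). Let $X$ be a set of $o(n)$ edges of $W$. Let $Y$ be a set of $o(n)$ colors, none of which is the color of a private edge of $H\cup X$. Then $H\cup X$ has a coloring that avoids $Y$.
\end{lemma}

\begin{proof}
Take one of the colorings of which $x$ is an average. Give the $o(n)$ uncolored private edges their own colors, and uncolor the public edges that had these colors or colors in $Y$. This leaves $o(n)$ uncolored edges, all public. Color them greedily from $R$.
\end{proof}

In a scheme, such a coloring makes $H\cup X$ a full graph, so Lemma~\ref{lem:atoms} applies to it.

\begin{lemma}\label{lem:short}
In a scheme, let $N$ be a state of $u$, and let $Q$ be an even $N$-alternating path from $u$ to $v$. Suppose that $N\cup Q$ has $o(n)$ light edges, and that $u,v$ are at distance $d=o(n)$. Then $Q$ has at most $L_1d$ edges.
\end{lemma}

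\begin{proof}
By Lemma~\ref{lem:lean}(a), $Q$ and a shortest $u$--$v$ path use the same edges at inner vertices, and enter and leave each blossom at the same vertices. Switching $N$ along $Q$ up to such an entry vertex gives a state of that vertex. So it is enough to treat the case that $u\ne v$ lie in one blossom.

Let $u=u_0,\ldots,u_d=v$ be a path in this blossom. We absorb its vertices into a set $B$, starting with $\{u\}$. If $u_{i-1}\in B$ and $u_i\notin B$, take a state $N_i$ of $u_i$ as in (S4), and follow $N\triangle N_i$ from $u_i$ toward $u$ until $B$ is met. With the edge $u_{i-1}u_i$ this gives an $N$-ear. By Lemma~\ref{lem:atoms}(a) we have $|B|\le Ld$ after each step, so that only $o(n)$ light edges are involved in the next one.

The parts of $Q$ outside the final set $B$ form at most $|B|$ further $N$-ears. Applying Lemma~\ref{lem:atoms}(a) once more gives $|B\cup V(Q)|\le L(d+Ld)=L_1d$.
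\end{proof}

\begin{corollary}\label{cor:short}
In a scheme the following hold.
\begin{enumerate}[(a)]
\item Let $H'\subseteq H$ satisfy (S1) in place of $H$, and let every outer vertex of $W$ be at distance $o(n)$ from $D(H')$. Then replacing $H$ by $H'$, and restricting $x$, gives a scheme.
\item Let $H$ be lean, let $H\subseteq F\subseteq W$, and let every vertex of $D(F)$ be at distance at most $d=o(n)$ from $D(H)$. Then every vertex of $D(F)$ has a state in $F$ with at most $L_1d$ light edges.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $v$ be outer, with a state $N_v$ as in (S4). Let $u$ be a nearest vertex of $D(H')$, with a state $N\subseteq H'$. By Lemma~\ref{lem:short}, the $u$--$v$ path in $N\triangle N_v$ has $o(n)$ edges. Switch $N$ along it.

(b) Add violating edges of $F$ to $H$ one at a time. By induction and Lemma~\ref{lem:lean}(b), each new outer vertex has a state in the current graph with at most $2L_1d+1$ light edges. The argument of (a), with $H'=H$, reduces this number to $L_1d$.
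\end{proof}

A scheme is \emph{tidy} if $H$ is lean, $H$ can be made a forest by deleting at most $\eps n$ edges, and every outer vertex of $W$ is at distance $o(n)$ from $D(H)$. A spanning forest of a lean graph has at most $2\nu$ edges, so in a tidy scheme $|H|\le2k^*+\eps n$.

\begin{lemma}\label{lem:tidy}
Every scheme can be made tidy, without changing $W$ or $R$ and without increasing any load.
\end{lemma}

\begin{proof}
Let $b=o(n)$, with $b\ge1$, bound the number of light edges in (S4), and put $s=\lceil\sqrt{bn}\rceil$. In each component of $W$ with more than $s$ vertices, choose a maximal set of outer vertices at mutual distances greater than $s$. Since $W$ has at most $3n$ non-isolated vertices, we choose $O(n/s)$ vertices in all. Add to $H$ the light edges of a state of each. These are $O(bn/s)=o(n)$ edges, so we need not extend $x$ to them.

Let $U$ consist of the chosen vertices and the atoms. Let $H'$ be a minimal subgraph of the enlarged $H$ with $\nu(H')=k^*$ and $U\subseteq D(H')$. Lemma~\ref{lem:terminals} applies, and $3|U|\le6n/L+o(n)\le\eps n$. Every outer vertex of $W$ is within distance $s$ of $D(H')$; in the small components this follows from Lemma~\ref{lem:lean}(a). Now use Corollary~\ref{cor:short}(a).
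\end{proof}

\begin{lemma}\label{lem:grow}
Suppose that edges are added to both $W$ and $H$ one at a time, each being violating for the current $W$. Suppose that (S2) is maintained and that $x$ is extended to the new edges so that (S3) is maintained. Then the result is a scheme, and each edge enlarges $D(W)$.
\end{lemma}

\begin{proof}
Let $D_0,A_0,C_0$ be the partition of the original $W$, and let $b$ bound the number of light edges in (S4). We show by induction that (S1) holds and that every outer vertex has a state with at most $b+L$ light edges. Add the next edge. By Lemma~\ref{lem:lean}(b), a larger matching could be found with at most $2(b+L)$ light edges, which Lemma~\ref{lem:realize} rules out. So (S1) holds, $D(W)$ grows, and every outer vertex $v$ has a state $N_v$ with at most $2(b+L)$ light edges.

Vertices of $D_0$ keep their original states. If $v\in A_0$, take a neighbor $u\in D_0$ with its original state $N$. The $u$--$v$ path in $N\triangle N_v$, closed by $vu$, is a single $N$-ear $Z_v$ on $\{u\}$. It has at most $L$ vertices by Lemma~\ref{lem:atoms}(a). Every vertex of $Z_v$, in particular $v$, has a state that differs from $N$ only on $Z_v$.

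Finally let $v\in C_0$. All original states contain the original edges inside $C_0$. Take an even alternating path to $v$ from an exposed vertex, with respect to one of these states, and let $Q$ be its part starting at the last vertex $z\notin C_0$. Then $z$ is outer, and all edges of $Q$ are heavy. If $z\in D_0$, switch the original state of $z$ along $Q$. If $z\in A_0$, let $z'$ be the last vertex of $Q$ on $Z_z$. It is at an even position on $Q$, since $Z_z$ contains the original mates of its vertices in $C_0$. Switch the state of $z'$ found above along the rest of $Q$.
\end{proof}

\section{Improving a scheme}\label{sec:improve}

Put $\sigma=\eps/(4L_1)$. Throughout this section $A$ and $C$ stand for $A(W)$ and $C(W)$. Since atoms are outer, these are sets of vertices of $G$.

We first show that inside the blossoms, some color almost matches everything by edges of high multiplicity. Given $\delta>0$ and a set $P\subseteq\K$, call a pair of vertices of $G^*$ \emph{popular} if it is joined by edges of at least $\delta n$ colors of $P$.

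\begin{lemma}\label{lem:popular}
There is $\delta\in(0,1)$, depending on $\eps$ but not on $\kappa$, with the following property. In a scheme, let $P\subseteq \K$ be a set of $\lceil\eps^2n\rceil$ colors of load less than $1$, and suppose that no popular pair is violating for $W$. Then for some $r\in P$, all but at most $|A|+|C|/2+\sigma n$ edges of $M_r$ lie inside atoms or on popular pairs inside blossoms of $W$.
\end{lemma}

\begin{proof}
For $r\in P$, an \emph{$r$-link} is a path $v_0v_1\ldots v_{2h+1}$ in $G$, with $h\ge0$, such that:
\begin{itemize}
\item its edges lie alternately in $M_r$ and in $W[C]$, starting with $M_r$;
\item its ends belong to outer vertices of $W$;
\item if $h=0$, its ends belong to distinct vertices of $G^*$, which form an unpopular pair.
\end{itemize}
We fix a direction on each link. Its first edge lies on an unpopular pair also when $h>0$, being violating.

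At most $|A|$ edges of $M_r$ meet $A$. Those that meet $C$ but not $A$ form paths and cycles together with $W[C]$, and among these only the links have more edges in $M_r$ than in $W[C]$. So it suffices to find a color with at most $\sigma n$ links. Assume that there is none.

\smallskip
\emph{Selecting links.} The links of one color are disjoint, so at most $\sigma n/2$ of them have $h>2/\sigma$. Fix the most frequent value $h\le2/\sigma$. Label the vertices of $G$ at random by $0,\ldots,2h+1$, and keep only the links with this $h$ in which each $v_i$ has label $i$. For some labeling, at least $10\alpha n|P|$ links remain, where $\alpha>0$ depends only on $\sigma$. Put
\[
p=\lceil8L^2/\alpha\rceil,\qquad \mu=\frac{\alpha}{4(2Lp+1)},\qquad \delta=\mu\eps^2/8,
\]
and let $q$ be a constant, large in terms of these and $\sigma$.

Fix a state of each outer vertex $v$ as in (S4), choosing it inside $H$ if $v$ is isolated in $W$. Let $Y(v)$ be the set of colors of those private edges that are light edges of this state, or heavy edges on which $x$ is undefined. Then $|Y(v)|=o(n)$. Call a vertex of $G$ \emph{loose} if it lies in no atom and is isolated in $W$. At most $4n$ vertices are not loose, and all loose vertices have the same set $Y(v)$. Hence only $o(n^2)$ links have their color in the set $Y$ of one of their ends.

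Choose a random $q$-subset $P'$ of $P$. Keep a link only if its color is in $P'$, the sets $Y$ of both its ends miss $P'$, and at most $\mu q$ colors of $P'$ appear on the pair of its first edge. Consider a link other than the $o(n^2)$ just mentioned, and condition on its color being in $P'$. The second requirement fails with probability $o(1)$. By Markov's inequality, the third fails with probability at most $2\delta/(\mu\eps^2)=1/4$. So for some $P'$ we keep at least $5\alpha nq$ links.

As long as some non-loose vertex lies on at least one but fewer than $\alpha q$ links, discard these links. At most $4\alpha nq$ links are lost, so some remain. From now on only the remaining links are considered.

\smallskip
\emph{Tails.} Let $v$ be a vertex of label $1$ on a link. Using edges of $W[C]$ and edges of links, we can greedily build an alternating path from $v$, with labels $1,2,\ldots,2h+1$, that ends at an end of some link. Its $h$ link edges can be given distinct colors, avoiding any prescribed set of at most $\alpha q-h$ colors. Call this path a \emph{tail} of $v$. Switching the fixed state of its last vertex along it exposes $v$.

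The colors of $P$ have load less than $1$, so they are not colors of private edges on which $x$ is defined. By Lemma~\ref{lem:realize}, we can therefore color $H$, together with the fixed states of a bounded number of ends of links, without using $P'$. Adding edges with distinct colors from $P'$ then gives a full graph. In particular, the vertices $v_0,v_1$ of a link are not loose. For if $v_0$ were loose, the edge $v_0v_1$ could be added to a matching of size $k^*$ that exposes $v_1$ through a tail. The vertex $v_1$ can be loose only if $h=0$, and then the argument is symmetric.

\smallskip
\emph{A contradiction.} Fix a vertex $w$ of label $1$ on a link. The first edges of its links lead to at least $\alpha/\mu\ge p$ distinct vertices of $G^*$. Choose $p$ such edges $wu_1,\ldots,wu_p$, with the $u_i$ belonging to distinct vertices of $G^*$. We now choose $p$ further colors of $P'$ one by one, and build a set $S$ of vertices of $G^*$, adding $2L$ vertices with each color.

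At any stage, each $u_i$ lies on at least $\alpha q$ first edges of links. At most $(2Lp+1)\mu q=\alpha q/4$ of them lead to $S\cup\{w\}$, and at most $2p\le\alpha q/4$ have colors already used. So some unused color appears on at least $\alpha p/2\ge4L^2$ first edges that start at the $u_i$ and end outside $S\cup\{w\}$. If $2L$ of these end in the same vertex $v$ of $G^*$, we contradict Lemma~\ref{lem:atoms}(b) with $v$ as the exposed vertex, $i=0$ and $j=1$. Here the full graph contains states of the $u_i$, a tail of $v$, and the state of the end of that tail. So these edges reach at least $2L$ new vertices, and we add $2L$ of them to $S$.

In the end $|S|=2Lp$. Choose tails for $w$ and for the vertices of $S$, all in distinct unused colors. Form a full graph from $H$, the tails, the states of their ends, the edges $wu_i$, and the states of the $u_i$. It contradicts Lemma~\ref{lem:atoms}(b) with $i=j=p$.
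\end{proof}

With this $\delta$, define
\begin{gather*}
\lambda=\lceil9/\sigma\rceil,\qquad \gamma=\frac{\eps\delta}{4},\qquad \eta=\frac{\gamma}{L_1(\lambda+1)+1},\qquad \zeta=\frac{\eps^2\eta}{2},\\
J=\lceil(3/\zeta+1)^2\rceil,\qquad \rho=\eps/J,\qquad \kappa=\rho\delta/2 .
\end{gather*}
The \emph{overload} of a scheme is
\[
\Psi=\sum_{c\in\K}\max\{0,\ \ell(c)-(1-2\eps)\}.
\]
The following proposition is the heart of the proof.

\begin{proposition}\label{prop:improve}
Any scheme with $|R|\le(\eps-\rho)n$ can be changed into a scheme in which $|R|$ has grown by at most $\rho n$, no vertex has left $D(W)$, and either
\begin{enumerate}
\item $|D(W)|$ has grown by at least $\zeta n$, or
\item $\Psi$ has dropped by at least $\zeta n$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: a pool of colors.} Make the scheme tidy. At most $(2k^*+\eps n)/(1-3\eps)\le2k^*+9\eps n$ colors have load above $1-3\eps$. By \eqref{eq:K}, at least $9\eps n$ colors of $\K\setminus R$ have load at most $1-3\eps$. By \eqref{eq:free}, we can choose a set $P$ of $\lceil\eps^2n\rceil$ of them that are unused by some coloring $y$ in the decomposition of $x$. Popularity refers to this $P$.

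There are $O(n)$ popular pairs. Put each color of $P$ in a set $R'$ independently with probability $\rho$. By Chernoff's bound, we may assume that $|R'|\le\rho n$, and that every popular pair has at least $\kappa n$ colors in $R'$ and at least $\delta n/2$ colors in $P\setminus R'$.

We next clear the load from $R'$. View colorings as matchings between edges and colors. For each coloring $y'$ in the decomposition of $x$, switch $y'$ along the paths of $y\triangle y'$ that start in $R'$. Each switch frees a color of $R'$, and takes up one color used by $y$. After averaging, $R'$ has no load, no color of $P\cup R$ has gained load, and $\Psi$ has increased by at most $\rho n\le\zeta n/2$. Add $R'$ to $R$.

Popular pairs can now be used as public edges. Whenever we make such an edge heavy, we spread its mass uniformly over the colors of $P\setminus R'$ that it accepts. We shall do so at most $2\gamma n$ times, which raises each load by at most $\eps$. So the loads on $P$ stay at most $1-2\eps$, and $\Psi$ is not affected.

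\smallskip
{\bf Step 2: popular violating pairs.} As long as some popular pair is violating for $W$, add it as a heavy public edge, using Lemma~\ref{lem:grow}. If this can be done $\lfloor\gamma n\rfloor$ times, we stop, having achieved (1). Otherwise no popular pair is violating in the end. Make the scheme tidy again, and let $N$ be a maximum matching of $H$.

\smallskip
{\bf Step 3: a popular matching.} Let $r$ be given by Lemma~\ref{lem:popular}. Let $M$ consist of a new public edge for each edge of $M_r$ that lies on a popular pair inside a blossom of $W$. Every vertex other than an atom has degree at most $1$ in $M$. By deleting at most $9n/\lambda\le\sigma n$ edges from $M$, we ensure that after the atoms are removed, each component of $M\cup N$ has at most $\lambda$ vertices. Add $M$ to $W$ as light edges. We still have a tidy scheme.

For each blossom $\beta$ of $W$, consider the graph $F_\beta=(H\cup M)[\beta]$, in which $N$ induces a near-perfect matching. Let $D',A',C'$ be the unions over $\beta$ of the sets $D(F_\beta),A(F_\beta),C(F_\beta)$. Call the blossoms of the graphs $F_\beta$ \emph{cores}. By \eqref{eq:ge},
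\begin{equation}\label{eq:cores}
k^*=|A|+\tfrac12|C|+|A'|+\tfrac12|C'|+\tfrac12\sum_{B\text{ a core}}(|B|-1).
\end{equation}

We have $D(H\cup M)\subseteq D'$, so all atoms lie in cores. Conversely, if $\beta$ meets $D(H)$, then $D'\cap\beta\subseteq D(H\cup M)$. Since $H$ is lean, the vertices of $A'\cup C'$ have at most two heavy edges each. Such a vertex with two heavy edges is inner in $H$, so it has a neighbor in $D(H)$ in its own blossom of $W$, and it belongs to $A'$. Thus $C'\subseteq C(H)$.

The components of $(M\cup N)[C']$ are alternating cycles, possibly of length $2$, and paths beginning and ending with edges of $N$. We call these paths \emph{threads}.

\begin{claim}\label{claim:slack}
All but at most $4\sigma n$ vertices of $A'$ are joined by $M$ to $D'$, and there are at most $2\sigma n$ threads.
\end{claim}

\begin{proof}
At least $n-|A|-|C|/2-2\sigma n$ edges of $M_r$ lie inside atoms or are represented in $M$. Those that miss $A'\cup C'$ lie inside cores, so there are at most $(k-k^*)+\frac12\sum_B(|B|-1)$ of them. By \eqref{eq:cores}, at least $|A'|+|C'|/2-2\sigma n$ edges of $M$ meet $A'\cup C'$.

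Let $s_A$ count the vertices of $A'$ not joined by $M$ to $D'$, and let $s_C$ count the vertices of $C'$ not joined by $M$ to $C'$. Then the number $z$ of edges of $M$ joining $A'$ to $A'\cup C'$ is at least $s_A+s_C/2-2\sigma n$. On the other hand, $z\le s_A$ and $z\le(s_A+s_C)/2$. Hence $s_A,s_C\le4\sigma n$. The number of threads is $s_C/2$.
\end{proof}

{\bf Step 4: balancing.} Call a color \emph{expensive} if its load exceeds $1-\eps$. For a heavy edge $e$, let $\omega(e)$ be the mass that $x$ puts on expensive colors at $e$, with $\omega(e)=0$ if $x$ is undefined there. Deleting edges of total weight $\omega$ from $H$ lowers $\Psi$ by at least $\eps\omega$.

A vertex of $A'$ is \emph{costly} if it is joined by $M$ to $D'$ and has two heavy edges, both of weight at least $\eps$. A cycle of $(M\cup N)[C']$ is \emph{costly} if one of its $N$-edges has weight at least $\eps$.

Suppose that there are $\lfloor\eta n\rfloor$ costly cycles. In each of these, make the $M$-edges heavy and then delete the $N$-edges from $H$. As $C'\subseteq C(H)$, this changes neither $\nu(H)$ nor $D(H)$.

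Suppose instead that there are $\lfloor\eta n\rfloor$ costly vertices. If $a$ is one of them and $av\in M$, then $v\in D(H\cup M)$ and $a\notin D(H\cup M)$. Every vertex of $D(H\cup M)$ is at distance at most $\lambda+1$ from $D(H)$. Indeed, on an $N$-alternating path leading to it, the final part inside $C(H)$ uses only edges of $M\cup N$ and no atoms. By Corollary~\ref{cor:short}(b), $v$ has a state in $H\cup M$ with at most $L_1(\lambda+1)$ light edges. Make these edges and $av$ heavy, for each chosen $a$. Now $a$ is inner in $H$, and has a third edge to an outer vertex. Applying Corollary~\ref{cor:exchange} to the chosen vertices in turn, we delete from $H$ one of the two old edges at each, without shrinking $D(H)$.

In both cases at most $\gamma n$ edges were made heavy, and by Corollary~\ref{cor:short}(a) we end with a scheme. The deletions lower $\Psi$ by at least $\eps^2\lfloor\eta n\rfloor\ge2\zeta n-1$, so (2) holds. We may therefore assume that there are fewer than $\eta n$ costly vertices and fewer than $\eta n$ costly cycles.

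\smallskip
{\bf Step 5: discarding light edges.} Let $C''\subseteq C'$ be the set of vertices on threads.

\begin{claim}\label{claim:rebuild}
All the graphs $F_\beta$ can be made factor-critical by adding edges of $W$, using altogether at most
\[
|A'|+|C'|-\tfrac12|C''|+2(L_1+1)\sigma n
\]
edges.
\end{claim}

\begin{proof}
Fix $\beta$, and let $F$ be the current graph, initially $F_\beta$. Let $o$ be the vertex of $\beta$ that $N$ does not match inside $\beta$. A thread is \emph{covered} if each of its $N$-edges has an end that is outer in $F$. We first show that a thread $Q$ containing an outer vertex of $F$ can be covered by adding at most $L_1$ edges.

Take an even $N$-alternating path in $F$ from $o$ to that vertex, and cut it after its first edge $ab$ in $Q\cap N$. This gives a path $T$ that ends at $b$ and meets $Q$ only in $a,b$. Continuing $T$ along $Q$, we see that $ab$ and the $N$-edges of $Q$ beyond $b$ have outer ends.

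Apply Corollary~\ref{cor:short}(b) to the graph obtained from $W$ by replacing $W[\beta]$ with $F$. It gives a state $N_b$ of $b$ in this graph with $o(n)$ light edges. Let $N_a$ be a state of $a$ in $W$ as in (S4). The $b$--$a$ path in $N_b\triangle N_a$ lies in $\beta$, and has at most $L_1$ edges by Lemma~\ref{lem:short}. Add it to $F$. Then $a$ is outer in $F$.

Suppose that some $N$-edge of $Q$ on the side of $a$ still has no outer end, so that it lies in $C(F)$. Walk along $Q$ from this edge to $a$. Each blossom of $F$ has at most one $N$-edge leaving it. On leaving $C(F)$, the walk reaches an inner vertex and then enters a blossom by that $N$-edge. It can leave this blossom only by an $M$-edge to an inner vertex, and so on. Hence the blossom containing $a$ is entered by an $N$-edge of $Q$ other than $ab$. This blossom then contains $b$ as well, so every even $N$-alternating path from $o$ to $b$ uses the entering edge. But $T$ does not. This contradiction shows that $Q$ is covered.

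Now proceed as follows. If some thread has an outer vertex but is not covered, cover it. Otherwise, if $F$ is not factor-critical, add an edge of $W[\beta]$ that is violating for $F$. By Observation~\ref{obs} such an edge exists and creates a new outer vertex, to which we charge it. Only vertices of $A'\cup C'$ are charged, each at most once. A thread with $i$ edges in $N$ receives at most one charge before it is covered, and at most $i$ afterwards. The bound follows from Claim~\ref{claim:slack}.
\end{proof}

Let $W'$ consist of these factor-critical graphs and of the edges of $W$ that are not inside blossoms. It is lean, contains $H$, and has the same outer vertices as $W$. By Corollary~\ref{cor:short}(b), replacing $W$ by $W'$ gives a scheme.

We now bound
\[
\Omega=\sum_{e\in H}\omega(e)+|W'\setminus(H\cup M)| .
\]
\begin{itemize}
\item The edges not inside blossoms of $W$ contribute at most $2|A|+|C|/2$.
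\item The heavy edges inside cores contribute at most $\sum_B(|B|-1)+\eps n$, because $H$ is a forest up to $\eps n$ edges.
\item The heavy edges meeting $A'$ contribute at most $(1+\eps)|A'|+4\sigma n+\eta n$, by Claim~\ref{claim:slack} and the bound on costly vertices.
\item The heavy edges inside $C'$ contribute at most $|C''|/2+\eps|C'|/2+\lambda\eta n$, by the bound on costly cycles.
\item The remaining edges are those counted in Claim~\ref{claim:rebuild}.
\end{itemize}
We have $|A'|+|C'|/2\le n$, $(\lambda+1)\eta\le\eps$ and $(2L_1+6)\sigma\le\eps$. Adding up and using \eqref{eq:cores}, we get
\[
\Omega\le2k^*+4\eps n .
\]

{\bf Step 6: continuing the search.} Call a color \emph{busy} if it is expensive, belongs to $R$, or is the color of a private edge of $W'$. Each expensive color contributes more than $1-\eps$ to $\Omega$, and each light private edge contributes $1$. A heavy private edge has an expensive color, apart from the $o(n)$ edges on which $x$ is undefined. So the number of busy colors is at most
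\[
\frac{2k^*+4\eps n}{1-\eps}+\eps n+o(n)\le2k^*+9\eps n .
\]
By \eqref{eq:K} and \eqref{eq:free}, we can replace $x$ by a coloring that leaves at least $10\eps^2n$ non-busy colors of $\K$ unused.

Take these colors one at a time. For the current graph, at most $k$ edges of a matching of $G$ can be non-violating or lie inside atoms, by \eqref{eq:ge}. Since $k<n$, the color in question has a violating edge. Add it as a heavy private edge. By Lemma~\ref{lem:grow} we obtain a scheme, and (1) holds.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
Take a full subgraph of $G^*$ with as few edges as possible. It is lean by Lemma~\ref{lem:terminals}. Taking it as both $W$ and $H$, with all edges private and $R=\emptyset$, gives a scheme.

Apply Proposition~\ref{prop:improve} $J$ times. This is possible because $J\rho=\eps$, and because $J$ is a constant, so that the $o(n)$ terms remain $o(n)$. At most $2n$ vertices lie outside $D(W)$ at the start, so alternative (1) occurs at most $2/\zeta$ times. Since $0\le\Psi\le3n$, alternative (2) occurs at most $3/\zeta$ times in a row. Hence
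\[
J\le\frac2\zeta+\Big(\frac2\zeta+1\Big)\frac3\zeta<\Big(\frac3\zeta+1\Big)^2,
\]
a contradiction. So $(\lceil(2+20\eps)n\rceil,n)\to n$ for all large $n$. As $\eps$ was arbitrary, the theorem follows. \qed

\section{A cooperative generalization}

Following \cite{abkk}, write $(m,t,n)\to k$ if any $m$ sets of edges, every $t$ of which jointly contain a matching of size $n$, have a rainbow matching of size $k$. It was proved in \cite{abkk} that $(3n-4+t,t,n)\to n$ for $n\ge3$ and $t\ge1$; see also \cite{hl}. For fixed $t$, the constant $3$ can again be replaced by $2$.

\begin{theorem}\label{thm:coop}
For every $t\ge1$, every $\eps>0$ and all sufficiently large $n$,
\[
(\lceil(2+\eps)n\rceil,\,t,\,n)\to n .
\]
\end{theorem}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:main}, with constants now depending also on $t$. Section~\ref{sec:schemes} makes no use of the assumption that the colors are matchings of size $n$. In Section~\ref{sec:improve} it is used only for the colors of the pool $P$, and in Step~6.

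Form $\lfloor|P|/t\rfloor$ disjoint groups of $t$ colors in $P$. For each group $g$ choose a matching $M_g$ of size $n$, each edge of which has a color from $g$. Call a pair popular if it carries edges of at least $\delta n$ of the matchings $M_g$. There are still $O(n)$ popular pairs, and each has at least $\delta n$ colors of $P$.

In Lemma~\ref{lem:popular} and its proof, use groups in place of colors. Thus we sample $q$ groups, and require that none of them meets the set $Y$ of an end of a link. Edges taken from distinct groups have distinct colors, so the tails are built as before. Lemma~\ref{lem:atoms}(b) is now applied with $j=t$ and with $j=tp$. Accordingly, we replace $L$ by $tL$ in the definitions of $p$ and $\mu$ and in the construction of $S$, and we take $\delta=\mu\eps^2/(16t)$. The lemma then supplies a matching $M_g$, which takes the place of $M_r$ in Step~3.

In Step~6, any $t$ of the unused colors jointly contain a matching of size $n$, and hence a violating edge. So all but at most $t-1$ of them can be used, which is enough for (1).
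\end{proof}

\begin{remark}
We have not proved Conjecture~\ref{conj} itself. The argument gives away a linear number of colors in the atoms, in the reserve and in the margins on the loads, and it requires $n$ to be extremely large in terms of $\eps$. For small $n$ it does not improve on Theorem~\ref{thm:old}. We also do not know whether $(2n+t+o(n),t,n)\to n$ holds uniformly in $t$.
\end{remark}

\end{document}
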